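\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}

\DeclareMathOperator{\crn}{cr}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}

\title{Estimating the crossing number of dense graphs\\ by merging vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solé-Pi proved that the crossing number of an $n$-vertex graph can be approximated to within $O(n^4/(\log\log n)^\delta)$ in deterministic $n^{2+o(1)}$ time, and that a drawing with the same additive error can be found in randomized polynomial time. We give a short proof of this theorem. Instead of decomposing a drawing by means of planar separators, we merge its vertices two at a time, finding each pair by the pigeonhole principle.

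Our drawing algorithm is deterministic, which answers a question of Solé-Pi. The proof also improves his bound on the difference between the crossing numbers of two graphs that are close in cut distance.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a \textit{drawing} of a finite graph, the vertices are distinct points of the plane, and each edge is a simple arc that joins its endpoints and avoids all other vertices. As usual, we may take the arcs to be polygonal. Two edges may share only finitely many interior points. At each such point, called a \textit{crossing}, they must cross properly, and no third edge may be present. The \textit{crossing number} $\crn(G)$ is the smallest number of crossings in a drawing of $G$. Schaefer's survey~\cite{Sch} covers this parameter and its many variants.

Computing $\crn(G)$ is NP-hard~\cite{GJ}, and so is approximating it within some constant factor larger than $1$~\cite{Cab}. Dense graphs are more tractable. By the crossing lemma~\cite{ACNS,Lei}, a graph with $n$ vertices and $\Omega(n^2)$ edges has crossing number $\Omega(n^4)$, so an additive error of $o(n^4)$ amounts to an approximation ratio of $1+o(1)$. Fox, Pach and Suk~\cite{FPS} achieved such an error for straight-line drawings. For general drawings, Solé-Pi~\cite{SP} proved the following.

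\begin{theorem}[Solé-Pi]\label{thm:SP}
For some absolute constant $\delta>0$, the crossing number of an $n$-vertex graph $G$ can be approximated to within $O(n^4/(\log\log n)^\delta)$ in deterministic $n^{2+o(1)}$ time. A drawing of $G$ with $\crn(G)+O(n^4/(\log\log n)^\delta)$ crossings can be found in randomized polynomial time, with success probability $1-o(1)$.
\end{theorem}

He also asked whether randomness can be avoided in the second part~\cite[Section 5]{SP}. We give a short proof of Theorem~\ref{thm:SP} which shows that it can.

\begin{theorem}\label{thm:main}
Let $\delta=1/51$. There is a deterministic $n^{2+o(1)}$-time algorithm that, given an $n$-vertex graph $G$, outputs a number within $O(n^4/(\log\log n)^{\delta})$ of $\crn(G)$. There is also a deterministic polynomial-time algorithm that outputs a drawing of $G$ with at most $\crn(G)+O(n^4/(\log\log n)^{\delta})$ crossings.
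\end{theorem}

As in~\cite{SP}, we follow the plan of Fox, Pach and Suk: compute a weakly regular partition, draw the quotient graph optimally, and blow up this drawing. The difficulty is to show that graphs which are close in cut distance have similar crossing numbers. Solé-Pi does this in three stages. He cuts a drawing into regions by recursive use of Miller's cycle separator theorem~\cite{Mil}, refines the regions by a ball-packing argument, and then reroutes all edges at random, estimating four types of crossings. (Suk and Zhou~\cite{SZ} recently obtained a cutting lemma for general curves, also from cycle separators.)

We replace these three stages by repeating a single step. In an optimal drawing of a quotient with $t$ vertices, the pigeonhole principle gives two vertices joined by an arc with $O(t^{3/2})$ crossings. Merging them along this arc costs $O(n^4t^{-3/2})$, and the series $\sum t^{-3/2}$ converges. Each step starts from a fresh optimal drawing, so arcs from different steps never interact. Apart from standard algorithms for planar graphs, the only outside result we need is the algorithmic weak regularity lemma, which both~\cite{FPS} and~\cite{SP} use as well.

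The idea of grouping vertices that can be joined by curves with few crossings comes from~\cite{SP}. Repeatedly extracting a close pair is familiar from the spanning trees with low crossing number of Chazelle and Welzl~\cite{CW}. Our pigeonhole lemma is also related to the theorems of Kynčl and Valtr~\cite{KV} and Suk~\cite{Suk}, who find an \textit{edge} with few crossings in every simple drawing of a complete graph. We only need an arc, and this is much easier to find.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects standard facts about weighted crossing numbers and weak regularity. The new argument is in Section~\ref{sec:merging}, and the rest of Section~\ref{sec:estimating} deduces Theorem~\ref{thm:main} from it. Section~\ref{sec:open} contains two questions.

\section{Preliminaries}\label{sec:prelim}

A \textit{weighted graph} $G$ on a finite set $V$ is a symmetric function $w_G:V\times V\to[0,\infty)$. We identify an ordinary graph with its adjacency matrix. Lemmas~\ref{lem:simple}--\ref{lem:quotient} are versions of facts used in~\cite{FPS,SP}, and we prove them for completeness.

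\subsection{Crossing numbers of weighted graphs}

A drawing $\cD$ of a weighted graph $G$ is a drawing of the \textit{complete} graph on $V$, including the edges of weight $0$. The values $w_G(v,v)$ play no role in it. A crossing between edges $e$ and $f$ \textit{costs} $w_G(e)w_G(f)$. We write $\crn(G,\cD)$ for the total cost and $\crn(G)$ for its infimum over all drawings. Edges of weight $0$ can be added or erased for free, so this extends the usual crossing number.

A drawing is \textit{simple} if any two edges have at most one common point, endpoints included. Whenever a rerouted edge crosses itself, we cut out the resulting loops, which can only remove crossings.

\begin{lemma}\label{lem:simple}
Every weighted graph $G$ has a simple drawing of cost $\crn(G)$.
\end{lemma}

\begin{proof}
Simple drawings have only finitely many possible sets of crossing pairs. Hence their least cost $\sigma(G)$ is attained and depends continuously on the weights. We must show that $\crn(G,\cD)\geq\sigma(G)$ for every drawing $\cD$. By continuity, we may assume that all weights are positive.

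Suppose that two edges $e,f$ share two points $p,q$, where $p$ is a crossing. Let $\alpha\subset e$ and $\beta\subset f$ be the arcs between these points. By symmetry, assume that the edges other than $e,f$ that cross $\beta$ weigh no more in total than those that cross $\alpha$, counting with multiplicity. Replace $\alpha$ by an arc running alongside $\beta$, on the side from which the rest of $e$ arrives at $p$. The crossings of $e$ with edges other than $f$ cost no more than before. The crossing at $p$ disappears, and the new arc has to cross $f$ at most once, near $q$, and only if $q$ was a crossing. So the cost drops by at least $w_G(e)w_G(f)$. After finitely many such steps the drawing is simple.
\end{proof}

We call a drawing as in Lemma~\ref{lem:simple} \textit{optimal}. In particular, optimal drawings are simple.

\begin{lemma}\label{lem:exact}
An optimal drawing of a $k$-vertex graph with $b$-bit integer weights, together with its cost, can be computed in $2^{O(k^4\log k)}b^2$ time.
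\end{lemma}

\begin{proof}
For every edge, guess the ordered list of the distinct, nonadjacent edges that cross it. There are $2^{O(k^4\log k)}$ guesses. For each consistent guess, put a new node at every prescribed crossing and test the resulting graph for planarity~\cite{HT}. Every simple drawing gives a guess that passes the test. Conversely, a guess that passes gives a simple drawing whose cost is at most the prescribed one, since two edges that merely touch at a new node can be pulled apart. Take the cheapest guess that passes.
\end{proof}

\subsection{Quotients and cut distance}

For $S,T\subseteq V$, put $e_G(S,T)=\sum_{u\in S,\,v\in T}w_G(u,v)$. The \textit{cut distance} between two weighted graphs on the same $n$-element set $V$ is
\[
d_\square(G_1,G_2)=\frac1{n^2}\max_{S,T\subseteq V}|e_{G_1}(S,T)-e_{G_2}(S,T)|.
\]
A partition $\cP$ of $V$ determines two more weighted graphs. The \textit{quotient} $G/\cP$ has vertex set $\cP$, and the weight of $XY$ is $e_G(X,Y)$. (Unlike~\cite{FPS,SP}, we do not normalize these weights.) The \textit{averaged graph} $G_\cP$ has vertex set $V$, and the weight of $uv$ is $e_G(X,Y)/(|X||Y|)$, where $X$ and $Y$ are the parts containing $u$ and $v$.

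\begin{lemma}\label{lem:quotient}
Let $G$ be an $n$-vertex graph with weights in $[0,1]$, and let $\cP$ be a partition of its vertices into parts of size at most $s$.
\begin{enumerate}[label=(\alph*)]
\item $\crn(G)\leq\crn(G/\cP)+sn^3$. Moreover, an optimal drawing of $G/\cP$ can be turned into a drawing of $G$ of at most this cost in deterministic polynomial time.
\item $\crn(G/\cP)\leq\crn(G_\cP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In an optimal drawing of $G/\cP$, thicken each vertex to a small disk and each edge to a thin band. Place the vertices of each part $X$ on the boundary of its disk, away from the bands. Draw the edges inside $X$ as chords. Draw the edges between distinct parts $X$ and $Y$ as parallel strands along the band $XY$, joined to their endpoints by chords of the two disks.

The crossings outside the disks cost exactly $\crn(G/\cP)$. The disk of $X$ contains at most $|X|n$ chords, so the crossings inside the disks cost at most $\sum_X|X|^2n^2\leq sn^3$.

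The construction takes polynomial time.\footnote{Drawings are stored as planar maps with a node at each crossing, and coordinates can be recovered by~\cite{dFPP}. To prevent three chords from being concurrent, choose their endpoints on a circle one at a time, in cyclic order. Each must avoid only polynomially many lines, so rational points with $O(\log n)$ bits suffice.}

(b) In an optimal drawing of $G_\cP$, keep one vertex from each part, chosen uniformly and independently. What remains is a drawing of $G/\cP$. Each original crossing involves four distinct vertices, and it can survive only if they lie in four distinct parts. If it comes from an edge between $X$ and $Y$ and an edge between $Z$ and $W$, then it survives with probability $1/(|X||Y||Z||W|)$, and its new cost is $e_G(X,Y)e_G(Z,W)$. The product of these two numbers is its original cost. So the expected cost of the new drawing is at most $\crn(G_\cP)$.
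\end{proof}

\subsection{The Frieze--Kannan regularity lemma}

The weak regularity lemma is due to Frieze and Kannan~\cite{FK}. We use the deterministic version of Fox, Lovász and Zhao~\cite[Theorem 1.3 and the remark after it]{FLZ}. The earlier algorithm of Dellamonica et al.~\cite{DKMRS}, used in~\cite{SP}, would also serve, with a different value of $\delta$.

\begin{theorem}[\cite{FLZ}]\label{thm:FK}
Given $\varepsilon\in(0,1)$ and an $n$-vertex graph $G$, a partition $\cP_0$ of its vertices into $2^{O(\varepsilon^{-16})}$ parts with $d_\square(G,G_{\cP_0})\leq\varepsilon$ can be computed in deterministic $\varepsilon^{-O(1)}n^2$ time.
\end{theorem}

It is well known that such a partition can be refined at little cost.

\begin{observation}\label{obs:refine}
If $\cP$ refines $\cP_0$, then $d_\square(G,G_\cP)\leq2d_\square(G,G_{\cP_0})$.
\end{observation}

\begin{proof}
Given $S\subseteq V$, form a random set $S'$ by including each whole part $X\in\cP$ with probability $|X\cap S|/|X|$. Form $T'$ from $T\subseteq V$ in the same way, independently of $S'$. Then $e_{G_\cP}(S,T)-e_{G_{\cP_0}}(S,T)$ is the expectation of $e_G(S',T')-e_{G_{\cP_0}}(S',T')$. Thus $d_\square(G_\cP,G_{\cP_0})\leq d_\square(G,G_{\cP_0})$, and the triangle inequality finishes the proof.
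\end{proof}

\section{Estimating the crossing number}\label{sec:estimating}

\subsection{Merging vertices}\label{sec:merging}

Lemma~\ref{lem:quotient}(a) says that passing to a quotient with small parts cannot decrease the crossing number by much. We now show that some such quotient, with few vertices, does not increase it by much either. The first step is to find two vertices that are close to each other in a drawing.

\begin{lemma}\label{lem:close}
Let $S$ be a set of at least $t/2$ vertices in a simple drawing of $K_t$, where $t\geq4$. Then some two vertices of $S$ are joined by a simple arc that avoids all other vertices and all crossing points, and crosses edges at most $7t^{3/2}$ times.
\end{lemma}

\begin{proof}
Let $r=\lceil t^{3/2}\rceil$. It suffices to find, within the union of the edges, a simple arc that joins two vertices of $S$ and passes through no other vertex and at most $3r$ crossing points. Indeed, after this arc is pushed slightly to one side, it crosses at most two edges near each of these points and none elsewhere, and $6r\leq7t^{3/2}$.

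If some edge with both ends in $S$ has fewer than $r$ crossings, we are done. Otherwise, for each $v\in S$, choose an edge from $v$ to another vertex of $S$, and let $\alpha_v$ be its initial portion from $v$ to its $r$th crossing point. Since the drawing is simple, these $r$ crossings are with $r$ different edges.

Every edge has fewer than $t^2/2$ crossings. We can therefore cut it, away from the crossing points, into at most $\lceil\sqrt t/2\rceil\leq\sqrt t$ \textit{pieces} with at most $r$ crossing points each. The total number of pieces is at most
\[
\binom t2\sqrt t<\frac{t^{5/2}}2\leq|S|r.
\]
Each $\alpha_v$ meets $r$ different pieces, so some piece $\beta$ meets both $\alpha_u$ and $\alpha_v$ with $u\neq v$. The union of $\alpha_u$, $\alpha_v$ and the portion of $\beta$ between them contains the required arc.
\end{proof}

\begin{theorem}\label{thm:merge}
Let $G$ be an $n$-vertex graph with weights in $[0,1]$, and let $3\leq m\leq n$ be an integer. There is a partition $\cQ$ of the vertices into $m$ parts, each of size at most $4n/m$, such that
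\[
\crn(G/\cQ)\leq\crn(G)+448\,n^4/\sqrt m.
\]
\end{theorem}

\begin{proof}
We construct partitions $\cQ_n,\cQ_{n-1},\dots,\cQ_m$, where $\cQ_t$ has $t$ parts of size at most $4n/t$, and
\begin{equation}\label{eq:step}
\crn(G/\cQ_{t-1})\leq\crn(G/\cQ_t)+224\,n^4t^{-3/2}\qquad(m<t\leq n).
\end{equation}
The first partition consists of singletons, so $G/\cQ_n=G$. Since $\sum_{t>m}t^{-3/2}\leq2/\sqrt m$, we can then take $\cQ=\cQ_m$.

Given $\cQ_t$, take an optimal drawing of $G/\cQ_t$. At least half of the parts have size at most $2n/t$. By Lemma~\ref{lem:close}, two of these parts, say $A$ and $B$, are joined by an arc $\gamma$ that crosses edges at most $7t^{3/2}$ times. Let $\cQ_{t-1}$ be obtained by replacing $A$ and $B$ with their union, which has size at most $4n/t$.

To prove~\eqref{eq:step}, erase the edge $AB$ and slide $A$ along $\gamma$ onto $B$, dragging its edges behind it as a narrow bundle of parallel strands. New crossings appear only where $\gamma$ crosses an edge. The bundle has total weight at most $|A|n\leq2n^2/t$, and every edge has weight at most $(4n/t)^2$. So the cost grows by at most
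\[
7t^{3/2}\cdot\frac{2n^2}{t}\cdot\frac{16n^2}{t^2}=224\,n^4t^{-3/2}.
\]

The merged vertex is now joined to each other part $X$ by two edges, of weights $w_1=e_G(A,X)$ and $w_2=e_G(B,X)$. We treat these pairs one at a time. Let $c_i$ be the total weight crossed by the $i$th edge of the pair, counting with multiplicity and ignoring crossings between the two. The crossings involving the pair cost at least $w_1c_1+w_2c_2$. Keep the edge with the smaller $c_i$, give it weight $w_1+w_2$, and erase the other. Its crossings cost $(w_1+w_2)\min(c_1,c_2)$, which is no more than before. Once all pairs have been treated, we have a drawing of $G/\cQ_{t-1}$, and~\eqref{eq:step} follows.
\end{proof}

\subsection{Cut distance and crossing numbers}

Graphs that are close in cut distance have nearly the same quotients with few vertices. Theorem~\ref{thm:merge} therefore gives the following continuity estimate, which Solé-Pi~\cite{SP} proved with exponent $1/4$ in place of $1/3$, for $d\geq n^{-4}$.

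\begin{theorem}\label{thm:continuity}
Let $G_1$ and $G_2$ be graphs with weights in $[0,1]$ on the same set of $n$ vertices, and let $d=d_\square(G_1,G_2)$. Then
\[
|\crn(G_1)-\crn(G_2)|\leq Md^{1/3}n^4,
\]
where $M$ is an absolute constant.
\end{theorem}

\begin{proof}
We may assume that $0<d\leq1$. Put $m=\lceil3d^{-2/3}\rceil$. If $m\leq n$, apply Theorem~\ref{thm:merge} to $G_1$ to get a partition $\cQ$, and then apply Lemma~\ref{lem:quotient}(a) to $G_2$ and $\cQ$. This gives
\begin{equation}\label{eq:two}
\crn(G_1/\cQ)\leq\crn(G_1)+\frac{448n^4}{\sqrt m},\qquad
\crn(G_2)\leq\crn(G_2/\cQ)+\frac{4n^4}{m}.
\end{equation}
If $m>n$, the partition $\cQ$ into singletons satisfies~\eqref{eq:two} trivially. In both cases $|\cQ|\leq m$.

Take an optimal drawing of $G_1/\cQ$ and change its weights to those of $G_2/\cQ$, one edge at a time. Lowering a weight does not increase the cost. Raising a weight by $x$ increases the cost by at most $xn^2$, because the drawing is simple and the total weight never exceeds $n^2$. For $X\in\cQ$, let $T$ be the union of the parts $Y\neq X$ for which the weight of $XY$ is raised. The raises at $X$ add up to $e_{G_2}(X,T)-e_{G_1}(X,T)\leq dn^2$. Hence
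\begin{equation}\label{eq:weights}
\crn(G_2/\cQ)\leq\crn(G_1/\cQ)+mdn^4.
\end{equation}
Together, \eqref{eq:two} and~\eqref{eq:weights} yield
\[
\crn(G_2)-\crn(G_1)\leq\Big(\frac{448}{\sqrt m}+\frac4m+md\Big)n^4=O(d^{1/3}n^4).
\]
The same bound holds with $G_1$ and $G_2$ interchanged.
\end{proof}

\noindent\textit{Remark.} Although we do not need it, the exponent can be raised to $1/2$. Littlewood's inequality~\cite{Lit} states that, for an absolute constant $C$, every real matrix $(a_{ij})$ satisfies
\[
\sum_i\Big(\sum_ja_{ij}^2\Big)^{1/2}\leq C\max_{x_i,y_j=\pm1}\sum_{i,j}a_{ij}x_iy_j.
\]
For the matrix with entries $a_{XY}=e_{G_2}(X,Y)-e_{G_1}(X,Y)$, where $X,Y\in\cQ$, the right side is at most $4Cdn^2$. By Cauchy--Schwarz, $\sum|a_{XY}|\leq4C\sqrt m\,dn^2$. Thus $md$ can be replaced by $4C\sqrt m\,d$ in~\eqref{eq:weights}, and the choice $m=\lceil3/d\rceil$ gives $|\crn(G_1)-\crn(G_2)|=O(d^{1/2}n^4)$.

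\subsection{The algorithm}

We now prove Theorem~\ref{thm:main}. The input is an $n$-vertex graph $G$, and by Lemma~\ref{lem:exact} we may assume that $n$ is large. The merging process is used only in the analysis.

\begin{enumerate}
\item Put $\varepsilon=1/\lceil(\log\log n)^{1/17}\rceil$ and compute a partition $\cP_0$ as in Theorem~\ref{thm:FK}. Split each of its parts into as few sets of size at most $s=\lceil\varepsilon n\rceil$ as possible, and call the resulting partition $\cP$.

\item Form $G/\cP$ and find an optimal drawing of it by Lemma~\ref{lem:exact}. Output $\crn(G/\cP)$ as the estimate of $\crn(G)$.

\item If a drawing of $G$ is required, apply Lemma~\ref{lem:quotient}(a) to the drawing from step 2, erase the edges of weight $0$, and output the result.
\end{enumerate}

\begin{proof}[Proof of correctness]
The number of parts of $\cP$ is
\[
k\leq|\cP_0|+1/\varepsilon=2^{O((\log\log n)^{16/17})}=(\log n)^{o(1)}.
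\]
Step 1 and the construction of $G/\cP$ take $n^{2+o(1)}$ time. The weights of $G/\cP$ are integers no larger than $n^2$, so the rest of step 2 takes $2^{O(k^4\log k)}\log^2n=n^{o(1)}$ time. Step 3 takes polynomial time. All three steps are deterministic.

By Observation~\ref{obs:refine}, $d_\square(G,G_\cP)\leq2\varepsilon$. The two parts of Lemma~\ref{lem:quotient}, followed by Theorem~\ref{thm:continuity}, give
\[
\crn(G)-sn^3\leq\crn(G/\cP)\leq\crn(G_\cP)\leq\crn(G)+M(2\varepsilon)^{1/3}n^4.
\]
The estimate therefore has error $O(\varepsilon^{1/3}n^4)=O(n^4/(\log\log n)^{1/51})$. The drawing from step 3 has at most
\[
\crn(G/\cP)+sn^3\leq\crn(G)+O\big(n^4/(\log\log n)^{1/51}\big)
\]
crossings, as required.
\end{proof}

\section{Open problems}\label{sec:open}

\begin{itemize}
\item We do not know whether the exponent $1/2$ in the remark after Theorem~\ref{thm:continuity} is optimal.

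\begin{problem}
Determine the supremum of the exponents $a$ such that $|\crn(G_1)-\crn(G_2)|=O(d_\square(G_1,G_2)^an^4)$ for all graphs $G_1,G_2$ with weights in $[0,1]$ on a common set of $n$ vertices.
\end{problem}

\item Solé-Pi~\cite{SP} raised the question of continuity in cut distance for other variants of the crossing number. One of them is the pair crossing number, which counts pairs of crossing edges instead of crossing points. Our argument does not apply to it directly, because Lemma~\ref{lem:close} needs a simple drawing.

\begin{problem}
Does Theorem~\ref{thm:merge} hold for the pair crossing number, perhaps with a different error term that is $o(1)\cdot n^4$ as $m\to\infty$?
\end{problem}
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ACNS} M. Ajtai, V. Chvátal, M. Newborn and E. Szemerédi. Crossing-free subgraphs. \textit{Ann. Discrete Math.} 12 (1982), 9--12.

\bibitem{Cab} S. Cabello. Hardness of approximation for crossing number. \textit{Discrete Comput. Geom.} 49 (2013), 348--358.

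\bibitem{CW} B. Chazelle and E. Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \textit{Discrete Comput. Geom.} 4 (1989), 467--489.

\bibitem{DKMRS} D. Dellamonica, S. Kalyanasundaram, D. Martin, V. Rödl and A. Shapira. An optimal algorithm for finding Frieze--Kannan regular partitions. \textit{Combin. Probab. Comput.} 24 (2015), 407--437.

\bibitem{FLZ} J. Fox, L. M. Lovász and Y. Zhao. A fast new algorithm for weak graph regularity. \textit{Combin. Probab. Comput.} 28 (2019), 777--790. arXiv:1801.05037.

\bibitem{FPS} J. Fox, J. Pach and A. Suk. Approximating the rectilinear crossing number. \textit{Comput. Geom.} 81 (2019), 45--53. arXiv:1606.03753.

\bibitem{dFPP} H. de Fraysseix, J. Pach and R. Pollack. How to draw a planar graph on a grid. \textit{Combinatorica} 10 (1990), 41--51.

\bibitem{FK} A. Frieze and R. Kannan. Quick approximation to matrices and applications. \textit{Combinatorica} 19 (1999), 175--220.

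\bibitem{GJ} M. R. Garey and D. S. Johnson. Crossing number is NP-complete. \textit{SIAM J. Algebraic Discrete Methods} 4 (1983), 312--316.

\bibitem{HT} J. Hopcroft and R. Tarjan. Efficient planarity testing. \textit{J. ACM} 21 (1974), 549--568.

\bibitem{KV} J. Kynčl and P. Valtr. On edges crossing few other edges in simple topological complete graphs. \textit{Discrete Math.} 309 (2009), 1917--1923.

\bibitem{Lei} F. T. Leighton. \textit{Complexity Issues in VLSI}. MIT Press, 1983.

\bibitem{Lit} J. E. Littlewood. On bounded bilinear forms in an infinite number of variables. \textit{Quart. J. Math.} 1 (1930), 164--174.

\bibitem{Mil} G. L. Miller. Finding small simple cycle separators for 2-connected planar graphs. \textit{J. Comput. System Sci.} 32 (1986), 265--279.

\bibitem{Sch} M. Schaefer. The graph crossing number and its variants: a survey. \textit{Electron. J. Combin.}, Dynamic Survey DS21.

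\bibitem{SP} O. Solé-Pi. An algorithm for estimating the crossing number of dense graphs, and continuous analogs of the crossing and rectilinear crossing numbers. \textit{Discrete Comput. Geom.} (2025). Our references are to the version arXiv:2401.00665.

\bibitem{Suk} A. Suk. On short edges in complete topological graphs. arXiv:2307.08165, 2023.

\bibitem{SZ} A. Suk and S. Zhou. Planar $r$-divisions with boundary control and applications. arXiv:2612.07619, 2026.

\end{thebibliography}

\end{document}
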